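\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\title{B\"acklund transformation for the Krichever--Novikov equation\\
       on skew-symmetric matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\qed{\ \vrule height0.7em width0.4em depth0pt}
\def\bra#1{\langle #1|}
\def\ket#1{|#1\rangle}
\def\eps{\varepsilon}
\def\tr{\mathop{\rm tr}}
\begin{document}
\maketitle

The equation
\be z_t=z_{xxx}-\frac{3}{2z_x}\bigl(z_{xx}^2-r(z)\bigr)+cz_x,
    \qquad \deg r\le4, \label{kn}\ee
goes back to Krichever and Novikov \cite{kn}. Adler \cite{a98} found that, for
every polynomial $h$ of degree at most two in each variable, the relation
\be z_xy_x=h(z,y) \label{adler}\ee
is a B\"acklund transformation (BT) from (\ref{kn}) with $r=h_y^2-2hh_{yy}$ to
the same equation for $y$ with the polynomial $h_z^2-2hh_{zz}$. He also
computed its superposition formula, now called Q4 \cite{abs}; see \cite{kol}
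for a recent account.

We show that (\ref{kn}), (\ref{adler}) is the case $n=2$ of a series of systems
and BTs on skew-symmetric $n\times n$ matrices, $n$ even (Theorem 1). For
$n\ge4$ the system has $2n-2$ essential parameters, and a hyperelliptic curve
of genus $n-1$ replaces the elliptic one. For $n\ge6$ we prove the converse:
among lower order perturbations of the matrix Schwarzian KdV equation, these
are the only first order BTs which do not reduce to point substitutions
(Theorem 2). The superposition formula is obtained for all even $n$
(Theorem 3).

Jordan algebra and vector analogues of (\ref{kn}) with $r=0$ are known
\cite{ss,bas}, as is the noncommutative cross-ratio equation \cite{bs}. On the
lattice, Q4 has higher rank relatives, given by implicit equations in elliptic
functions \cite{dny} and by five-point equations \cite{baz}. Curves of higher
genus occur in the vector Landau--Lifshitz hierarchy \cite{gs}, and another
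elliptic lattice system is written as a constrained $2\times2$ matrix equation
in \cite{nzz}. The closest work is \cite{a21}, where Schwarzian KdV type
equations with matrix coefficients are derived from the Schr\"odinger equation
with a matrix spectral parameter. We borrow this device, and claim no novelty
for the unrestricted equation (\ref{ut}) below or for Lemma 1. The matrix
Darboux transformation is also standard, see e.g.\ \cite{av}. The new step is
the skew-symmetric reduction, which reaches an arbitrary quartic $r$ and
continues to higher genus.

All functions are complex analytic and all considerations are local. For
$n\times n$ matrices $u,v$ and a $2n\times2n$ matrix $A$ with blocks $A_{ij}$
put
$$ \bra u=(1,\,-u),\quad \ket u=\binom u1,\quad
   A(v,u)=\bra vA\ket u=A_{11}u+A_{12}-vA_{21}u-vA_{22}. $$
An $n\times2n$ matrix annihilates $\ket u$ if and only if it is a left multiple
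of $\bra u$. Our equation is
\be u_t=K_A[u]=u_{xxx}-\tfrac32(u_{xx}+q)u_x^{-1}(u_{xx}-q)+3(au_x+u_xb),
\label{ut}\ee
$$ q=A(u,u),\qquad a=A_{11}-uA_{21},\qquad b=A_{21}u+A_{22}. $$
Let $J=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and
$A^*=JA^TJ$. If $u,v$ are skew-symmetric, then $\bra u=\ket u^TJ$, and therefore
\be A(v,u)^T=A^*(u,v). \label{star}\ee

A relation $v_x=\Psi(u,v,u_x)$ with invertible
$\Psi'=\partial\Psi/\partial u_x$ is called a BT between $u_t=K$ and
$v_t=\tilde K$ if
\be D_x\tilde K=\Psi_uK+\Psi_v\tilde K+\Psi'D_xK \label{def}\ee
becomes an identity when the derivatives of $v$ are eliminated. For each
solution $u$ the two equations for $v$ are then compatible, and $v$ is
determined by its value at one point.

\paragraph{Theorem 1.} Let $B,C$ be constant $2n\times2n$ matrices, $\mu$ a
number, and $A=CB+\mu$, $\tilde A=BC+\mu$.

(i) Wherever its three factors are invertible, the formula
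\be v_x=B(v,u)\,u_x^{-1}\,C(u,v) \label{bt}\ee
is a BT between $u_t=K_A[u]$ and $v_t=K_{\tilde A}[v]$.

(ii) Let $n$ be even. Equation (\ref{ut}) with any $A=A^*$ admits the reduction
$u^T=-u$. For $C=B^*$ the BT restricts to a BT between the reduced equations,
\be v_x=B(v,u)\,u_x^{-1}\,B(v,u)^T. \label{sbt}\ee

(iii) For $n=2$ the reduced equations are exactly the equations (\ref{kn}), and
the transformations (\ref{sbt}) are exactly (\ref{adler}) with $h\ne0$.
\bigskip

The proof uses two lemmas. Write $\partial=\partial_x$ and
$M=4\partial^3-6W\partial-3W_x$.

\paragraph{Lemma 1.} Let $\Phi=\varphi\bra u$, with $\varphi$ and $u_x$
invertible. The equation
\be \Phi_{xx}=W\Phi+\Phi A \label{schr}\ee
holds for some $W$ if and only if $\varphi_x=\varphi f$, where
$f=-\frac12(u_{xx}+q)u_x^{-1}$. In this case
\be W=\varphi w\varphi^{-1},\quad w=f_x+f^2-a,\qquad
    (M\Phi)\ket u=-\varphi K_A[u]. \label{miura}\ee

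\noindent{\it Proof.} We have $\bra u_x=-u_x(0,1)$,
$\bra uA=a\bra u+q(0,1)$ and $(0,1)A\ket u=b$. With $f=\varphi^{-1}\varphi_x$
this gives
$$ \varphi^{-1}(\Phi_{xx}-\Phi A)=w\bra u-(2fu_x+u_{xx}+q)(0,1), $$
which proves the criterion and the formula for $W$. By (\ref{schr}),
$M\Phi=W_x\Phi-2W\Phi_x+4\Phi_xA$, so
$$ -\varphi^{-1}(M\Phi)\ket u=-2wu_x-4fq+4u_xb. $$
The relation $2fu_x=-u_{xx}-q$ and its derivative give
$$ -2wu_x=u_{xxx}+q_x+3fu_{xx}+fq+2au_x. $$
Since $q_x=au_x-u_xb$, the total is
$u_{xxx}+3f(u_{xx}-q)+3(au_x+u_xb)=K_A[u]$. \qed

\paragraph{Lemma 2.} If $\Phi=\varphi\bra u$ and
$\tilde\Phi=\tilde\varphi\bra v$, with $\varphi,\tilde\varphi,u_x$ invertible,
satisfy
\be \Phi_x=F\Phi+\tilde\Phi B,\qquad \tilde\Phi_x=-F\tilde\Phi+\Phi C
\label{dar}\ee
for some $F$, then (\ref{bt}) holds. Conversely, let (\ref{bt}) hold with
$B(v,u)$ invertible, and let $\varphi$ be as in Lemma 1 for $A=CB+\mu$. Then
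(\ref{dar}) holds with $\tilde\varphi=-\varphi u_xB(v,u)^{-1}$, and
$F_x+F^2=W+\mu$.
\medskip

\noindent{\it Proof.} Multiplying (\ref{dar}) by $\ket u$ and $\ket v$
respectively, we get
$$ -\varphi u_x=\tilde\varphi B(v,u),\qquad -\tilde\varphi v_x=\varphi C(u,v), $$
whence (\ref{bt}). Conversely, these two relations follow from (\ref{bt}) and
the choice of $\tilde\varphi$. They mean that $\Phi_x=F\Phi+\tilde\Phi B$ and
$\tilde\Phi_x=\tilde F\tilde\Phi+\Phi C$ for some $F,\tilde F$. Then
$$ \Phi_{xx}=(F_x+F^2-\mu)\Phi+(F+\tilde F)\tilde\Phi B+\Phi A. $$
Compare with (\ref{schr}) and multiply by $\ket u$. This gives
$(F+\tilde F)\tilde\varphi B(v,u)=0$, so $\tilde F=-F$ and $W=F_x+F^2-\mu$. \qed

\paragraph{Proof of Theorem 1.} (i) The number $\mu$ contributes only the
translation $6\mu u_x$, $6\mu v_x$, so let $\mu=0$. Take any functions
$u(x),v(x)$ related by (\ref{bt}), and lift them to a solution of (\ref{dar}).
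Then $\Phi$ satisfies (\ref{schr}) with $W=F^2+F_x$, and $\tilde\Phi$ satisfies
it with $\tilde W=F^2-F_x$ and $\tilde A$. Let $\tilde M$ be the operator $M$
built from $\tilde W$. Expanding the products, one finds
$$ (\partial-F)M-\tilde M(\partial-F)
   =M(\partial+F)-(\partial+F)\tilde M=\dot F, $$
where $\dot F=F_{xxx}-3F^2F_x-3F_xF^2$. Hence the infinitesimal variation
$\dot F$, $\dot\Phi=M\Phi$, $\dot{\tilde\Phi}=\tilde M\tilde\Phi$ preserves
(\ref{dar}). By Lemma 2 the induced variation of $u,v$ preserves (\ref{bt}).
Since $\dot\Phi\ket u=-\varphi\dot u$, Lemma 1 gives $\dot u=K_A[u]$, and
likewise $\dot v=K_{\tilde A}[v]$. This is (\ref{def}).

(ii) If $A^*=A$ and $u^T=-u$, then $q^T=q$ and $b=a^T$, so $K_A[u]$ is
skew-symmetric. For $C=B^*$ we have $A^*=A$ and $\tilde A^*=\tilde A$, and
(\ref{star}) turns (\ref{bt}) into (\ref{sbt}), whose right side is
skew-symmetric.

(iii) Put $\eps=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$,
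$u=z\eps$, $v=y\eps$. Every $2\times2$ matrix $N$ satisfies
$N\eps N^T=(\det N)\eps$ and $N\eps+\eps N^T=(\tr N)\eps$. So (\ref{ut}) and
(\ref{sbt}) become (\ref{kn}) and (\ref{adler}) with
$$ r=-\det q,\qquad c=3\tr A_{11},\qquad h=-\det B(y\eps,z\eps). $$
Here $q$ is an arbitrary symmetric matrix of quadratic polynomials in $z$, so
$r$ is arbitrary. Adding a scalar to $A$ adjusts $c$. The entries of
$B(y\eps,z\eps)$ are arbitrary linear forms in $1,z,y,zy$. Any $h$ is a
quadratic form in these four quantities, and any complex quadratic form in four
variables equals $l_1l_2-l_3l_4$ with linear $l_i$. So every $h$ occurs.
(Biquadratics are attached to $4\times4$ matrices in this way in \cite{kr}.)

Finally, let $X,Y$ be the upper and lower blocks of $B\ket u$, and $N=X^TY$.
Then $q=N+N^T$ and $-h=\det X+(N_{12}-N_{21})y+y^2\det Y$. Thus
$h_y^2-2hh_{yy}=(N_{12}-N_{21})^2-4\det N=-\det q$, as in \cite{a98}. The
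computation for $y$ is the same. \qed
\bigskip

Replacing $\Phi$ by $\Phi O^{-1}$ in Lemma 1, with a constant matrix $O$, shows
that a linear-fractional substitution of $u$ changes (\ref{ut}) only by
$A\to OAO^{-1}$. Skew-symmetry of $u$ means $\Phi J\Phi^T=0$, so it is kept when
$O^*O=1$. Scalings and Galilean transformations act by $A\to\alpha A+\beta$.

For $n\ge4$ the reduced equation determines $A$. Indeed, its part linear in
$u_{xx}$ is $-\frac32(Nu_{xx}+u_{xx}N^T)$ with $N=qu_x^{-1}$, and $gl_n$ acts
faithfully on skew-symmetric matrices for $n\ge3$. This recovers $q$, and then
$au_x+u_xa^T$ recovers $a$. Hence the spectrum of $A$, up to affine maps, is an
invariant of the system under all the substitutions just listed. For a simple
spectrum we obtain $2n-2$ parameters and the curve
$$ \rho^2=\det(A-\lambda) $$
of genus $n-1$. Every spectrum occurs: the choice
$A_{11}=A_{22}={\rm diag}(\alpha_i)$, $A_{12}=A_{21}={\rm diag}(\beta_i)$ has the
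eigenvalues $\alpha_i\pm\beta_i$. For $n=2$ it gives
$r=(\alpha_1-\alpha_2)^2z^2-(\beta_1+\beta_2z^2)(\beta_2+\beta_1z^2)$.

Lemma 1 also provides a Lax pair. If $u$ solves (\ref{ut}), then
$\Phi_t=(M+G)\Phi$ for some matrix $G$. With $L=\partial^2-W$ we get
$(L_t+[L,M+G])\Phi=0$. This operator has order one and leading coefficient
$2G_x$, so multiplication by $\ket u$ gives $G_x=0$. A left factor in $\varphi$
depending only on $t$ removes $G$. Then $L_t=[M,L]$, that is,
$$ W_t=W_{xxx}-3WW_x-3W_xW. $$
So (\ref{adler}) is induced by the Darboux transformation of the $2\times2$
matrix KdV equation, although the generic equation (\ref{kn}) has no
differential substitution into the scalar one \cite{ssy}.

The conserved densities $\tr{\rm res}\,L^{j+1/2}$ and their fluxes are traces of
differential polynomials in $W$. The factor $\varphi$ cancels in them, so they
are local in $u$. Their parts of highest scaling weight do not contain $A$. On
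$u=zE$, with a constant invertible $E=-E^T$, these parts are $n$ times the
scalar KdV densities evaluated at $w=-\frac12\{z,x\}$, where $\{z,x\}$ is the
Schwarzian derivative. The latter are nontrivial and of growing order. Thus
every reduced system has infinitely many independent local conservation laws.

We turn to the converse. Consider the equations on skew-symmetric matrices
\be u_t=u_{xxx}-\tfrac32u_{xx}u_x^{-1}u_{xx}+\Lambda(u,u_x)u_{xx}+k(u,u_x).
\label{class}\ee
Here $k$ is arbitrary, and $\Lambda$ is a linear operator on skew-symmetric
matrices, rational in $u_x$, such that $\Lambda(u,su_x)$ is bounded as
$s\to\infty$. The reduced equations (\ref{ut}) belong to this class.

\paragraph{Theorem 2.} Let $n\ge6$ be even, and let $v_x=\Psi(u,v,u_x)$ be a BT
between two equations of the form (\ref{class}). Then one of the following
holds.

(a) The BT integrates to a family of point substitutions $v=V(u,{\rm const})$.

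(b) The BT is (\ref{sbt}) with a constant matrix $B$, and the equations are
$$ u_t=K_{B^*B+\mu}[u]+\xi(u),\qquad v_t=K_{BB^*+\mu}[v]+\tilde\xi(v), $$
where $(\xi,\tilde\xi)$ is an infinitesimal point symmetry of (\ref{sbt}).
\medskip

\noindent{\it Proof.} Put $p=u_x$, $p_j=D_x^jp$ and
$\sigma(p)=p_2-\frac32p_1p^{-1}p_1$. On skew-symmetric matrices consider the
Jordan product with unit $p$,
$$ \zeta\circ\eta=\zeta\circ_p\eta=\tfrac12(\zeta p^{-1}\eta+\eta p^{-1}\zeta). $$
The map $\zeta\mapsto\hat\zeta=\zeta p^{-1}$ identifies it with the symmetrized
product of the operators self-adjoint for the symplectic form $p^{-1}$. Split
$D_x=D_0+D_1$, where $D_0=p\,\partial_u+\Psi\,\partial_v$ and $D_1$
differentiates $p,p_1,\dots$ with $u,v$ frozen. We use three facts.

(F1) The commutators $[\hat\zeta,\hat\eta]$ span a nonzero ideal of the simple
Lie algebra $sp_n$, hence all of it. A matrix commuting with them is therefore
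scalar.

(F2) For $n\ge6$ every automorphism of this Jordan algebra is conjugation by a
symplectic matrix \cite{jr}. All invertible skew-symmetric matrices are
congruent, so every isomorphism between two products $\circ_p$ has the form
$\zeta\mapsto H\zeta H^T$.

(F3) A quadratic form in $p_1$, with coefficients depending on $u,v,p$, lies in
the image of $D_1$ only if it is zero. Indeed, $D_1$ of a nonzero linear form
contains $p_2$.

Identity (\ref{def}) is polynomial in $p_1,p_2,p_3$. Give $p_j$ degree $j$, and
let $\sigma(\Psi)$ be computed with $D_1$. The parts of degrees three and two are
\be D_1\sigma(\Psi)=\Psi'D_1\sigma(p), \label{d3}\ee
\be D_0\sigma(\Psi)-\Psi_u\sigma(p)-\Psi_v\sigma(\Psi)-\Psi'D_1(\Lambda p_1)
    \in{\rm Im}\,D_1. \label{d2}\ee

{\it Step 1: dependence on $u_x$.} Freeze $u,v$. We have
$D_1\sigma(p)=p_3-3p_1\circ p_2+\frac32p_1\circ p_1\circ p_1$. Let $\bullet$ be
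the pull-back of $\circ_\Psi$ by $\Psi'$. Its unit is $e=\Psi'^{-1}\Psi$. The
terms of (\ref{d3}) with $p_2$ give
\be \Psi''(\zeta,\eta)=\Psi'(\zeta\bullet\eta-\zeta\circ\eta). \label{aff}\ee
Hence $\Psi$ maps the curves satisfying $p_2=p_1\circ p_1$ to curves of the same
kind. On such a curve $D_1\sigma(p)=-\frac12p_1\circ p_1\circ p_1$. So
(\ref{d3}) says that the products $\bullet$ and $\circ$ have the same cubes.

Expand the cube of $e+\zeta$ in both products. The linear terms give
$\hat e^2\hat\zeta+\hat e\hat\zeta\hat e+\hat\zeta\hat e^2=3\hat\zeta$. For
$\zeta=p$ we get $\hat e^2=1$. Then $\hat e$ commutes with all $\hat\zeta$, and
$e=\pm p$ by (F1). The quadratic terms now give $\bullet=\pm\circ$.

With the upper sign, $\Psi''=0$ by (\ref{aff}) and $\Psi=\Psi'p$, so $\Psi$ is a
linear Jordan isomorphism. The inversion $p\mapsto p^{-1}$ satisfies (\ref{d3})
with the lower sign, by direct substitution, and composing with it exchanges the
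two cases. By (F2),
$$ \Psi=HpH^T\qquad\mbox{or}\qquad\Psi=Hp^{-1}H^T. $$
The invertible matrix $H(u,v)$ is unique up to sign, so it can be chosen
analytic.

{\it Step 2: the case $\Psi=HpH^T$.} Multiply $p,p_1,p_2$ by $s$ and expand
(\ref{d2}) at $s=\infty$. The scaling commutes with $D_1$, so each coefficient
lies in ${\rm Im}\,D_1$. The term with $\Lambda$ is $O(s)$. Let $T(\zeta,\eta)$
be the derivative of $H\eta H^T$ along $\delta u=\zeta$, $\delta v=H\zeta H^T$.
The coefficient of $s^2$ is $T(p,\sigma(p))-T(\sigma(p),p)$. Its part
$T(p,p_2)-T(p_2,p)$ lies in ${\rm Im}\,D_1$. By (F3), $T(p,\zeta)=T(\zeta,p)$
for $\zeta=p_1\circ p_1$, hence for all $\zeta$, since squares span the algebra.
This is the Frobenius condition for $dv=H\,du\,H^T$, and we are in case (a).

{\it Step 3: the case $\Psi=Hp^{-1}H^T$.} Put $m=p^{-1}$,
$\theta(\zeta)=H^{-1}H_u[\zeta]$, and now let
$T(\zeta,\eta)=\theta(\zeta)\eta+\eta\theta(\zeta)^T$. Under the same scaling,
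the terms of (\ref{d2}) with $\Lambda$ or with $H_v$ tend to zero. The
coefficient of $s^0$ gives
$$ T(p,\sigma(m))-T(\sigma(p),m)\in{\rm Im}\,D_1. $$
Again $T(p,D_1^2m)-T(p_2,m)\in{\rm Im}\,D_1$, and (F3) gives
$T(p,p^{-1}\zeta p^{-1})=T(\zeta,p^{-1})$ for all $\zeta$. This means that
$S=T(p,p^{-1})$ does not depend on $p$. Thus $p\theta(p)+\theta(p)^Tp=pSp$, and
by polarization
$$ \eta\theta(\zeta)+\theta(\zeta)^T\eta+\zeta\theta(\eta)+\theta(\eta)^T\zeta
   =\zeta S\eta+\eta S\zeta. $$

Take $\zeta$ of rank two and evaluate this bilinear form on vectors
$\alpha,\beta\in\ker\zeta$. Since $\eta$ is arbitrary,
$$ \theta(\zeta)\alpha\wedge\beta+\alpha\wedge\theta(\zeta)\beta=0. $$
So $\theta(\zeta)\alpha\in{\rm span}(\alpha,\beta)$ for all independent
$\alpha,\beta\in\ker\zeta$. As $\dim\ker\zeta\ge3$, the matrix $\theta(\zeta)$
acts on $\ker\zeta$ as a scalar, and the last equation forces this scalar to be
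zero. Therefore each row of $\theta(gl^T-lg^T)$ is a skew bilinear function
$\tau(g,l)$ of the vectors $g,l$, with values in ${\rm span}(g^T,l^T)$. On basis
vectors write $\tau(e_i,e_j)=c_{ij}e_j^T-c_{ji}e_i^T$. The value
$\tau(e_i,e_j+e_k)$ shows that $c_{ij}$ does not depend on $j$. Hence
$\theta(\zeta)=Y\zeta$ for a matrix $Y$, that is, $H_u[\zeta]=Z(u,v)\zeta$.

Equality of mixed derivatives gives $Z_u[\eta]\zeta=Z_u[\zeta]\eta$. For generic
$\zeta,\eta$ of rank two the row spaces meet only in zero, so both sides vanish.
It follows that $Z_u=0$ and $H=X(v)+Z(v)u$. The inverse BT is
$u_x=H^Tv_x^{-1}H$, so the same argument shows that, for fixed $u$, the matrix
$H$ has the form $N_0+vN_1$. Then so do $Z(v)=H_u[\zeta]\zeta^{-1}$, where
$\zeta$ is invertible, and $X(v)=H-Z(v)u$. Thus $H=B(v,u)$ with constant $B$.

{\it Step 4: the equations.} Condition (\ref{def}) is linear in $(K,\tilde K)$.
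By Theorem 1 it holds for the differences
$$ \delta=K-K_{B^*B}=Np_1+\delta_0(u,p),\qquad
   \tilde\delta=\tilde K-K_{BB^*}, $$
where $N(u,p)$ is a linear operator. By (\ref{aff}),
$\Psi''(\zeta,\eta)=-2\Psi'(\zeta\circ\eta)$. In degree two we get
$\Psi'D_1(Np_1)\in{\rm Im}\,D_1$. Integration by parts and (F3) give
$\zeta\circ N\zeta=0$ for all $\zeta$. Taking $\zeta=p$ and then polarizing at
$p$, we find $N=0$. By symmetry $\tilde\delta$ does not contain $v_{xx}$.

In degree one we get $\partial_p\tilde\delta=\Psi'R$, where
$R=\partial_p\delta$. Symmetry of $\partial_p^2\tilde\delta$ gives
$\zeta\circ R\eta=\eta\circ R\zeta$. With $d=Rp$ this yields
$R\eta=\eta\circ d$ and then $[[\hat\zeta,\hat\eta],\hat d\,]=0$. By (F1), $R$
is multiplication by a scalar $\gamma(u,p)$, and symmetry of
$\partial_p^2\delta$ gives $\gamma_p=0$. Now
$\partial\tilde\delta/\partial v_x=\gamma(u)$ cannot depend on $u$, so $\gamma$
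is a constant $6\mu$. Hence $\delta=6\mu u_x+\xi(u)$ and
$\tilde\delta=6\mu v_x+\tilde\xi(v)$, and the pair $(\xi,\tilde\xi)$ satisfies
(\ref{def}). This is (b). \qed
\bigskip

For $n=4$ both (F2) and the bound $\dim\ker\zeta\ge3$ fail, and we do not claim
the classification in that case.

Now we pass to permutability, for BTs of (\ref{ut}) into itself. Define
$B(\mu)=(A-\mu)^{1/2}$ by the binomial series for large $\mu$, and continue it
to its Riemann surface $\Gamma$. Its values are polynomials in $A$. So they
commute, and $B(\mu)^*=B(\mu)$ if $A^*=A$. Each point of $\Gamma$ gives an
auto-BT (\ref{bt}) with $B=C=B(\mu)$. Put $B_i=B(\mu_i)$ and consider the
diagram
$$ \begin{array}{ccc}
   u_2 & \stackrel{B_1}{\longrightarrow} & u_{12}\\[4pt]
   {\scriptstyle B_2}\big\uparrow\phantom{\scriptstyle B_2} &&
   \phantom{\scriptstyle B_2}\big\uparrow{\scriptstyle B_2}\\[2pt]
   u & \stackrel{B_1}{\longrightarrow} & u_1
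   \end{array} $$

Below, ``generic'' means that the finitely many matrices which we invert are
invertible. These are Zariski open conditions on an irreducible variety of
parameters and data. They can be met for every $A$, also by skew-symmetric data.
Indeed, they are unchanged by a common rescaling of the $B_i$, and
$B(s^2\mu_i)/s$ tends to a scalar as $s\to\infty$. For scalar $B_i$, and data
proportional to one invertible matrix $E$, they become the nondegeneracy
conditions of the scalar cross-ratio equation, which hold generically.

\paragraph{Theorem 3.} Let $u_1,u_2$ be related to $u$ by the BTs with matrices
$B_1,B_2$, the parameters and the values being generic. Then the linear equation
\be B_1(u_1,u)^{-1}B_2(u_1,u_{12})=B_2(u_2,u)^{-1}B_1(u_2,u_{12}) \label{Q}\ee
has a unique solution $u_{12}$. It completes the diagram, and it solves
(\ref{ut}) if $u,u_1,u_2$ do. If $A^*=A$ and $u,u_1,u_2$ are skew-symmetric,
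then so is $u_{12}$. For $n=2$ and $r$ with simple zeros, this reduction of
(\ref{Q}) is Q4.
\medskip

\noindent{\it Proof.} Lemma 2 gives $\Phi=\varphi\bra u$ and
$\Phi_i=-\varphi u_xB_i(u_i,u)^{-1}\bra{u_i}$ such that
$$ \Phi_x=F_i\Phi+\Phi_iB_i,\qquad \Phi_{i,x}=-F_i\Phi_i+\Phi B_i,\qquad
   F_{i,x}+F_i^2=W+\mu_i. $$
Put $G=F_2-F_1$ and $\kappa=\mu_2-\mu_1=B_1^2-B_2^2$. Then
\be G\Phi=\Phi_1B_1-\Phi_2B_2,\qquad G_x=\kappa-F_2G-GF_1. \label{G}\ee
Define $\Phi_{12}$ by
\be G\Phi_{12}=\Phi_1B_2-\Phi_2B_1. \label{P12}\ee
Equation (\ref{Q}) says that $\Phi_{12}\ket{u_{12}}=0$. Its solution is given by
$\Phi_{12}=\varphi_{12}\bra{u_{12}}$, where $\varphi_{12}$ is the left block of
$\Phi_{12}$. Since the $B_i$ commute, (\ref{G}) and (\ref{P12}) imply
\be \Phi B_1-\Phi_{12}B_2=\kappa G^{-1}\Phi_1. \label{corner}\ee
Differentiating (\ref{P12}), we find
$$ (G\Phi_{12})_x=-F_1\Phi_1B_2+F_2\Phi_2B_1=G\Phi_1B_2-F_2G\Phi_{12}. $$
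With $F_{12}=\kappa G^{-1}-F_1$, the last two relations and (\ref{G}) give
$$ \Phi_{1,x}=F_{12}\Phi_1+\Phi_{12}B_2,\qquad
   \Phi_{12,x}=-F_{12}\Phi_{12}+\Phi_1B_2. $$
By Lemma 2, $u_{12}$ is related to $u_1$ by the BT with $B_2$. Exchanging the
indices does not change $\Phi_{12}$, which gives the fourth arrow.

Put $\delta=D_tu_{12}-K_A[u_{12}]$. It is a function of the independent
variables $u,u_1,u_2,u_x,u_{xx},\dots$ Differentiate the BT $\Psi$ from $u_1$ to
$u_{12}$ in $t$ and subtract (\ref{def}). This gives $D_x\delta=\Psi_v\delta$,
where $\Psi_v$ contains no derivative higher than $u_x$. Comparing the highest
derivatives, we see that $\delta$ contains no derivatives at all. But the change
$x\to-x$ preserves the BTs and reverses the sign of $K_A$, hence of $\delta$. So
$\delta=0$.

If $A^*=A$, then $JB_i^T=B_iJ$, and (\ref{G}), (\ref{P12}) give
$$ G(\Phi_{12}J\Phi_{12}^T-\Phi J\Phi^T)G^T
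   =\kappa(\Phi_2J\Phi_2^T-\Phi_1J\Phi_1^T). $$
Thus $u_{12}$ is skew-symmetric together with $u,u_1,u_2$.

Let $n=2$. By (\ref{star}) and Theorem 1, the polynomials
$h_i=-\det B_i(y\eps,z\eps)$ are symmetric and have discriminant $r$. So they
belong to the family of \cite{a98}, which is parametrized by the elliptic curve.
All but finitely many members of this family occur, because $h\sim\mu(z-y)^2$ as
$\mu\to\infty$, so that $h$ is not constant on $\Gamma$. The four BTs imply
$$ h_1(z,z_1)h_1(z_2,z_{12})=h_2(z,z_2)h_2(z_1,z_{12}). $$
By \cite{a98}, this relation splits into two factors affine in each variable, of
which only Q4 is compatible with the dependence on $x$. The rational function
$z_{12}(z,z_1,z_2)$ defined by (\ref{Q}) is compatible with it, and so is the
solution of Q4. \qed
\bigskip

Three BTs also permute, that is, (\ref{Q}) is consistent around the cube. Define
$G_{ij}=F_j-F_i$ and $\Phi_{ij}$ as above, and put $Y_k=\Phi_{ij}B_k$ for
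$\{i,j,k\}=\{1,2,3\}$. By (\ref{corner}), the matrix
$\varphi_{ij}B_j(u_{ij},u_i)=\varphi B_i(u,u_i)$ does not depend on $j$. Hence
equation (\ref{Q}) on the face $u_i,u_{ij},u_{ik},u_{123}$ reads
$(Y_j-Y_k)\ket{u_{123}}=0$. By (\ref{P12}),
$$ G_{23}Y_1+G_{31}Y_2+G_{12}Y_3=0,\qquad G_{23}+G_{31}+G_{12}=0, $$
so each of the three equations for $u_{123}$ implies the other two.

\end{document}
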